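# Optimal correlated patterns for simple perceptrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinzato and Kabashima conjectured that a perceptron is learned best from patterns with the flat spectrum of Welch bound equality (WBE) sequences. We prove the conjecture for their ensemble, in which the singular vectors of the pattern matrix are Haar distributed. Flattening the spectrum never decreases the mutual information or the teacher–student overlap. This holds at every pattern ratio α, for spherical weights and for every bounded factorized prior. We then show that random WBE patterns are not optimal among all pattern matrices, even for spherical weights. For α slightly above 1, direct sums of regular simplices have the same spectrum and a strictly larger overlap. The replica method is not used.

## 1. Introduction

The accuracy with which a perceptron can be learned depends on the choice of patterns as well as on their number. For independent Gaussian patterns, the learning curves were obtained by the replica method [1] and later proved [2]. Shinzato and Kabashima [3], building on [4], extended the replica calculation to pattern matrices with Haar singular vectors and an arbitrary spectrum. They found that the flat WBE spectrum outperforms independent patterns, conjectured that it is optimal, and left the proof as an open problem.

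Several related results support the conjecture.

- For linear Gaussian channels, the corresponding statement on mutual information was derived by the replica method [5]. A convex-order comparison for convex regularization appears in [6].
- Ma, Xu and Maleki [7] showed that flatter spectra improve the state evolution of expectation propagation for sign outputs and worsen it for phase retrieval. They treat α > 1 and an algorithm that uses no structure of the prior, and they leave the Bayes error open.
- Shevchenko et al. [8] proved that random WBE patterns are asymptotically optimal among *all* matrices for Gaussian weights, provided that the estimate is linear in the labels.

We prove two theorems about the Bayes-optimal student. Theorem 1 establishes the conjecture in the ensemble of [3], for both performance measures considered there. Theorem 2 shows that its extension to all matrices is false, so the conclusion of [8] fails once nonlinear estimates are allowed.

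As a tool, we need the limiting free energy predicted in [3]. The proofs known to us cover independent patterns [2], certain matrix products [9], linear models at high temperature [10], or the spherical perceptron without a teacher [11]. Reference [12] discusses the status of the general case. We therefore include a proof. It combines the change of one observation at a time [13], adaptive interpolation [14], contact-point arguments for Hamilton–Jacobi equations [15], and the single-crossing property of the mean squared error [16]. The form of the result was anticipated in [3, 4, 17].

Section 2 defines the model and section 3 evaluates the free energy. Section 4 proves the two theorems, and section 5 summarizes them.

## 2. Model definition

A teacher $w\in\mathbb R^N$ labels the rows of a $p\times N$ matrix $X$ by $y=\operatorname{sgn}(Xw)$, where $p/N\to\alpha\in(0,\infty)$. The prior of $w$ is either *spherical*, that is, uniform on $|w|^2=N$, or *factorized*, with bounded support and $\mathbb Ew_i^2=1$. The student knows $X$ and the prior.

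In a *Haar ensemble*, $X=UDV^{\rm T}$ with independent Haar orthogonal matrices $U$ and $V$. The eigenvalues $\lambda_k$ of $X^{\rm T}X$ are deterministic and uniformly bounded, and their empirical law tends to $\rho$. Averages over $\rho$ are written $\langle\cdot\rangle_\rho$. We impose the power constraint $\langle\lambda\rangle_\rho=\alpha$. The rank of $X$ forces $\rho(\{0\})\ge1-\alpha$.

We call $\rho'$ *flatter* than $\rho$ if $\langle F\rangle_{\rho'}\ge\langle F\rangle_\rho$ for every continuous concave $F$. By Jensen's inequality, the WBE spectrum

$$
\rho_*=\begin{cases}(1-\alpha)\delta_0+\alpha\delta_1,&\alpha\le1,\\ \delta_\alpha,&\alpha>1,\end{cases}\tag{1}
$$

is flatter than every admissible spectrum.

The symbols $\xi$ and $\zeta$ denote independent standard Gaussian variables or vectors. We allow an additional observation $Y_h=\sqrt h\,w+\xi$. The mutual information, which is the free energy of [3], and the overlap are

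$$
\Phi_N(h)=\frac1N I(w;y,Y_h\mid X),\qquad q_N(h)=\frac1N\,\mathbb E\big|\mathbb E[w\mid y,Y_h,X]\big|^2 .\tag{2}
$$

Put $i(g)=\lim N^{-1}I(w;Y_g)$ and $S_0=i(\infty)$. The function $i$ is concave, and it equals $\frac12\log(1+g)$ for spherical weights.

We use the following identities [16, 18]. Suppose that the data include $\sqrt s\,x+\xi$, and let $\Sigma$ be the posterior covariance of the vector $x$. Then the mutual information satisfies

$$
\frac{dI}{ds}=\frac12\,\mathbb E\operatorname{tr}\Sigma,\qquad \frac d{ds}\,\mathbb E\operatorname{tr}\Sigma=-\mathbb E\operatorname{tr}\Sigma^2 .\tag{3}
$$

In particular, $\Phi_N$ is concave and $q_N=1-2\Phi_N'$.

Section 3 shows that $\Phi_N\to\Phi_\rho$. We define $q_\rho(h)=1-2\Phi_\rho'(h+)$. By concavity, $q_N(h)\to q_\rho(h)$ for all but countably many $h>0$, and $\limsup q_N(0)\le q_\rho(0)$. Thus $q_\rho(0)$ is the overlap in a vanishing field. For spherical weights it also equals $\lim q_N(0)$, as shown in section 4.2.

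## 3. Analytical scheme

### 3.1. Scalar channels

Three channels $z\mapsto y$ will occur:

- the sign;
- the *softened sign*, which is $\operatorname{sgn}(z+\sigma\xi)$ flipped with a small probability $\sigma>0$;
- the *marked Gaussian channel* $y=(s,\sqrt s\,z+\xi)$, where $s\ge0$ is random and bounded.

For $v\in[0,1]$, let $z=m+\sqrt v\,\zeta$ with $m\sim\mathcal N(0,1-v)$. Put

$$
\psi(v)=I(z;y\mid m),\qquad e(v)=\mathbb E\operatorname{Var}(z\mid m,y),\qquad \Gamma(v)=\frac1{e(v)}-\frac1v\ge0,
$$

$$
f(\gamma,v)=\psi(v)-\tfrac12\log(1+\gamma v),\qquad c(\gamma)=\max_{0\le v\le1}f(\gamma,v).\tag{4}
$$

The function $\psi$ is continuous, and $\psi(0)=0$.

Knowing $m$ amounts to observing $z$ in Gaussian noise at signal-to-noise ratio (SNR) $1/v-1$. Hence (3) gives

$$
\frac{d\Gamma}{d(1/v)}=\frac{\mathbb E[\operatorname{Var}(z\mid m,y)^2]}{e^2}-1\ge0,\qquad 
\partial_vf=\frac1{2v^2}\Big(\frac v{1+\gamma v}-e(v)\Big).
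$$

So $\partial_vf$ has the sign of $\Gamma(v)-\gamma$, which is non-increasing in $v$. It follows that $f$ is quasi-concave in $v$ and that its maximizers form an interval $[v_-,v_+]$. By the envelope theorem, the one-sided derivatives of $c$ are

$$
c'(\gamma\pm)=-\frac12\,\frac{v_\mp}{1+\gamma v_\mp}.\tag{5}
$$

For the sign, let $\phi$ and $Q$ be the Gaussian density and upper tail, and put $\theta=2/\pi$. Then $e=v(1-\chi)$, where

$$
\chi(v)=\mathbb E\,j(\sqrt T\zeta),\qquad T=\frac1v-1,\qquad j(t)=\frac{\phi(t)^2}{Q(t)Q(-t)}.\tag{6}
$$

With $r=\phi/Q$, we have $(\log j)'=r(t)-r(-t)-2t$. This is negative for $t>0$, because $1-r'$ is the variance of a truncated Gaussian. Therefore $\chi$ increases strictly from $0$ to $\theta$, and $\chi\asymp\sqrt v$ near $0$.

For $v<1$ the conditional variance is not constant. So $\Gamma$ decreases strictly from $\infty$ to $\gamma_0=\theta/(1-\theta)$. The maximizer in (4) is thus $v_\gamma=1$ for $\gamma\le\gamma_0$, and $v_\gamma=\Gamma^{-1}(\gamma)$ otherwise. Consequently $c(\infty)=0$ and

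$$
-2\gamma c'(\gamma)=\begin{cases}\gamma/(1+\gamma),&\gamma\le\gamma_0,\\ \chi(v_\gamma),&\gamma\ge\gamma_0.\end{cases}\tag{7}
$$

### 3.2. Replacement by a Gaussian channel

Let $z=Mw\in\mathbb R^n$, where either $M=X$ and $n=p$, or $M=V^{\rm T}$ and $n=N$. In both cases the law of $M$ is invariant under left and right rotations, $|z|\le C\sqrt n$, and $|z|^2/n\to1$ in probability. Put $\mathcal S=(M,Y_h)$.

**Proposition 1.** *Let $y$ be obtained from $z$ coordinatewise through a softened sign or a marked Gaussian channel. Then*

$$
\frac1nI(w;y\mid\mathcal S)=\min_{\gamma\ge0}\Big\{\frac1nI(w;\sqrt\gamma\,z+\xi\mid\mathcal S)+c(\gamma)\Big\}+o(1).\tag{8}
$$

*Proof.* Either channel can be simulated from a Gaussian channel of some finite SNR $\bar\gamma$. Hence $c=0$ on $[\bar\gamma,\infty)$, and all minima over $\gamma$ below are attained in $[0,\bar\gamma]$. It suffices to prove (8) along a subsequence of an arbitrary subsequence.

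*Step 1: interpolation.* Observe the block $z_B=(z_1,\dots,z_k)$ in Gaussian noise at SNR $\gamma$, and the remaining coordinates through the given channel. Let $J_n(k/n,\gamma)$ be the information about $w$ given $\mathcal S$, divided by $n$. Interpolate linearly in $t=k/n$.

By the chain rule and (3), the functions $J_n$ are locally equi-Lipschitz, and concave and non-decreasing in $\gamma$. Pass to a subsequence along which $J_n\to J$ locally uniformly.

Take $k=\lceil tn\rceil$, and let $m$ and $\Sigma$ be the posterior mean and covariance of $z_B$. By (3), $\int_0^\infty\mathbb E\operatorname{tr}\Sigma^2\,d\gamma\le Cn$. Along a further subsequence, therefore, $\mathbb E\operatorname{tr}\Sigma^2=o(n^2)$ for almost every $(t,\gamma)$.

Call a point with $0<t<1$ and $\gamma>0$ *good* if this estimate holds and $J(t,\cdot)$ is differentiable there. Almost every point is good. At a good point, concavity gives

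$$
\mathbb E\operatorname{tr}\Sigma/k\to u:=(2/t)\,\partial_\gamma J .
$$

*Step 2: concentration of the partition function.* Write the posterior as $Z^{-1}P(dw')\exp\sum_lE_l$, with one term for each scalar observation. A Gaussian observation of a coordinate $x$ is written $G=sx+\sqrt s\,\xi$ and contributes $Gx'-sx'^2/2$. A softened label contributes its log-likelihood, which is bounded and Lipschitz. We claim that $\mathbb E|\log Z-\mathbb E\log Z|=o(n)$.

Given $(w,M)$, the observations are independent. Let $Z_l$ be $Z$ with the term $E_l$ omitted. By Jensen's inequality, $\log(Z/Z_l)$ lies between the posterior averages of $E_l$ without and with observation $l$. A sample from either posterior has the law of the teacher, and the coordinates of $w$ and $z$ have bounded fourth moments. So $\mathbb E\log^2(Z/Z_l)\le C$. The Efron–Stein inequality now bounds the mean conditional variance of $\log Z$ by $Cn$.

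Next, $F(w,M)=\mathbb E[\log Z\mid w,M]$ satisfies

$$
|F(w,M)-F(\tilde w,\tilde M)|\le C\sqrt n\,|w-\tilde w|+Cn\,\|M-\tilde M\|_{\rm op}.
$$

To see this, use the same noises and marks in both systems, and recall that $|w'|\le C\sqrt n$ on the support of the prior. Couple softened labels so that they differ with probability at most $C|z_\mu-\tilde z_\mu|$.

The channels are symmetric, so $F$ is unchanged by reversing the sign of a row of $M$. We may thus take the Haar matrices to have determinant one. The Poincaré inequality on $SO(n)$ bounds the variance of a function by $C/n$ times its squared Hilbert–Schmidt Lipschitz constant [19]. Hence $\operatorname{Var}(F\mid w)\le Cn$.

Finally, $\mathbb E[F\mid w]$ is a symmetric, $C\sqrt n$-Lipschitz function of $w$. The empirical law of the coordinates of $w$ converges in the Wasserstein metric $W_2$. So this function fluctuates by $o(n)$, and the claim follows.

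*Step 3: concentration of overlaps.* Fix a good point. Realize the block observation as $G(\gamma)=\gamma z_B+\beta(\gamma)$, with $\beta$ a Brownian motion. Itô's formula gives

$$
d\log Z=m\cdot d\bar\beta+\tfrac12|m|^2d\gamma,
$$

where $\bar\beta$ is the innovation Brownian motion. Since $m$ is a martingale in $\gamma$, for $\gamma\le\gamma'\le\gamma+\delta$ we have

$$
\mathbb E|m(\gamma')-m(\gamma)|^2\le2n\big[\partial_\gamma J_n(k/n,\gamma)-\partial_\gamma J_n(k/n,\gamma+\delta)\big].
$$

The bracket vanishes as $n\to\infty$ and then $\delta\to0$. In the same limit, $|m(\gamma)|^2/n$ is therefore approximated in $L^1$ by

$$
\frac{2}{n\delta}\big[\log Z(\gamma+\delta)-\log Z(\gamma)\big].
$$

By step 2, $|m|^2/k$ concentrates at its mean, which tends to $1-u$.

For independent posterior samples $z^a$, we have $|z^a_B|^2/k\to1$, since each has the law of $z$. For $a\ne b$,

$$
\mathbb E(z^a_B\cdot z^b_B-|m|^2)^2=\mathbb E[\operatorname{tr}\Sigma^2+2m^{\rm T}\Sigma m]=o(n^2).
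$$

Thus $z_B^a\cdot z_B^b/k\to1-u+u\delta_{ab}$ in probability.

*Step 4: the cavity law.* Rotating the first $k$ rows of $M$ together with their noise leaves the posterior of $w$ unchanged. So the joint law of $z_B^1,z_B^2,\dots$ is invariant under a common rotation. Their $k$-th coordinates are therefore distributed as their projections on an independent uniform direction. By step 3, these converge to a centred Gaussian family with covariance $1-u+u\delta_{ab}$.

This identifies all moments of the random posterior law $\pi_n$ of $z_k$. It converges in distribution to a Gaussian law with variance $u$ and a random mean.

Let $\nu_n$ be the law of $z_k$ given all data except $G_k$. These random measures are tight, since $\mathbb E\nu_n\Rightarrow\mathcal N(0,1)$. The relation

$$
\pi_n(dx)\propto\nu_n(dx)\,e^{G_kx-\gamma x^2/2}
$$

is continuous in $(\nu_n,G_k)$. Hence every limit $\nu$ is almost surely Gaussian, with the variance $v=v(t,\gamma)$ determined by $v/(1+\gamma v)=u$. Since $\mathbb E\nu=\mathcal N(0,1)$, we have $v\le1$, and the mean of $\nu$ has law $\mathcal N(0,1-v)$.

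By the chain rule, $\partial_tJ_n$ is the expected difference between the informations carried by the Gaussian channel and the given channel when the input has law $\nu_n$. Both informations are $W_2$-continuous in the input law [20] and are bounded by a multiple of its second moment. Since $\mathbb Ez_k^4\le C$, we may pass to the limit:

$$
\partial_tJ_n(t,\gamma)\to-f(\gamma,v(t,\gamma)).\tag{9}
$$

*Step 5: integration.* Put $K=J+tc(\gamma)$ and $W(t)=\min_\gamma K(t,\gamma)$. For almost every $\gamma$, dominated convergence in (9) gives

$$
K(t_2,\gamma)-K(t_1,\gamma)=\int_{t_1}^{t_2}\big[c(\gamma)-f(\gamma,v(t,\gamma))\big]dt\ge0 .\tag{10}
$$

So the Lipschitz function $W$ is non-decreasing.

Fix $0<t<1$ and a minimizer $\hat\gamma$ of $K(t,\cdot)$, and let $[v_-,v_+]$ be the maximizers of $f(\hat\gamma,\cdot)$. Minimality and (5) give

$$
\frac2t\,\partial_\gamma J(t,\hat\gamma+)\ge\frac{v_-}{1+\hat\gamma v_-},\qquad
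\frac2t\,\partial_\gamma J(t,\hat\gamma-)\le\frac{v_+}{1+\hat\gamma v_+}.
$$

If $\hat\gamma=0$, the second inequality is unnecessary, because then $v_+=1$.

The function $J$ is continuous, and concave in $\gamma$. So every limit of $v(t',\gamma')$ along good points tending to $(t,\hat\gamma)$ lies in $[v_-,v_+]$, and the integrand in (10) tends to zero there. It follows that

$$
W(t+\delta)\le K(t+\delta,\hat\gamma)=W(t)+o(\delta).
$$

Thus $W$ is constant, and $W(0)=W(1)$ is (8). ∎

### 3.3. Expression for the average free energy

From now on, $c$, $\chi$ and $v_\gamma$ refer to the sign. Define

$$
L_\rho(x)=\tfrac12\langle\log(1+x\lambda)\rangle_\rho,\qquad B_\rho(x)=\Big\langle\frac{x\lambda}{1+x\lambda}\Big\rangle_\rho,\qquad
\Psi_\rho(\tau)=\inf_{\gamma\ge0}\{L_\rho(\gamma\tau)+\alpha c(\gamma)\}.
$$

**Proposition 2.** *In a Haar ensemble, $\Phi_N(h)$ converges to*

$$
\Phi_\rho(h)=\inf_{g\ge0}\{i(g+h)+A_\rho(g)\},\qquad A_\rho(g)=\max_{0\le\tau\le1}\{\Psi_\rho(\tau)-\tfrac12\log(1+g\tau)\}.\tag{11}
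$$

*For $0<\tau\le1$, the infimum defining $\Psi_\rho(\tau)$ is attained at the unique root $\gamma\ge\gamma_0$ of*

$$
B_\rho(\gamma\tau)=\alpha\chi(v_\gamma),\tag{12}
$$

*and $2\tau\Psi_\rho'(\tau)$ equals the common value of the two sides.*

*Proof.* A sign and its softened version disagree with a probability $\delta$ that vanishes as $N\to\infty$ and then $\sigma\to0$. By Fano's inequality, softening changes the information per label by at most the binary entropy of $\delta$. The same bound holds for $\psi$, uniformly in $v$. Proposition 1 with $M=X$ therefore gives

$$
\Phi_N(h)=\inf_\gamma\Big\{\frac1NI(w;\sqrt\gamma\,Xw+\xi,Y_h\mid X)+\alpha c(\gamma)\Big\}+o(1).\tag{13}
$$

The Gaussian observation in (13) is equivalent to observing each $(V^{\rm T}w)_k$ at SNR $\gamma\lambda_k$. Replace the $\lambda_k$ by independent samples from $\rho$. After sorting both lists, (3) shows that this changes the information by $o(N)$. We now have a marked Gaussian channel with $\psi(\tau)=L_\rho(\gamma\tau)$. By Proposition 1 with $M=V^{\rm T}$, the first term in (13) tends to

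$$
\inf_g\max_\tau\{i(g+h)+L_\rho(\gamma\tau)-\tfrac12\log(1+g\tau)\}.\tag{14}
$$

That term is non-decreasing and equi-Lipschitz in $\gamma$, and $c(\infty)=0$. So the limit commutes with the infimum in (13).

It remains to exchange $\inf_\gamma$ and $\max_\tau$. By (7),

$$
2\gamma\,\partial_\gamma[L_\rho(\gamma\tau)+\alpha c(\gamma)]=B_\rho(\gamma\tau)-\begin{cases}\alpha\gamma/(1+\gamma),&\gamma\le\gamma_0,\\ \alpha\chi(v_\gamma),&\gamma\ge\gamma_0.\end{cases}
$$

On $[0,\gamma_0]$ this is non-positive, since $B_\rho(\gamma\tau)\le B_{\rho_*}(\gamma)\le\alpha\gamma/(1+\gamma)$. On $[\gamma_0,\infty)$ it is strictly increasing, and it is eventually positive if $\tau>0$. The expression to be optimized is thus quasi-convex in $\gamma$. It is quasi-concave in $\tau$ by section 3.1. Sion's minimax theorem [21] permits the exchange and yields (11). Equation (12) and the formula for $\Psi_\rho'$ follow from the same derivative. ∎

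Eliminating $q_w$ and $q_u$ from the replica functional of [3] gives the function optimized here. The correspondence is $(g,\tau,\gamma,v)=(\hat q_w,\,1/\Lambda_x,\,1/\Lambda_y,\,1-\hat q_u)$.

## 4. Optimal patterns

### 4.1. Optimality of the flat spectrum

**Theorem 1.** *Consider Haar ensembles with any $\alpha>0$ and any prior of section 2. If $\rho'$ is flatter than $\rho$, then for every $h\ge0$,*

$$
\Phi_{\rho'}(h)\ge\Phi_\rho(h),\qquad q_{\rho'}(h)\ge q_\rho(h).
$$

*In particular, $\rho_*$ maximizes both quantities. If $\rho\ne\rho_*$, then $\Phi_\rho(0)<\Phi_{\rho_*}(0)$ unless both equal $S_0$.*

*Proof.* Concavity in $\lambda$ gives $L_{\rho'}\ge L_\rho$. By (11), $\Phi_{\rho'}\ge\Phi_\rho$.

For the overlap, we must show that $\Phi_{\rho'}-\Phi_\rho$ is non-increasing in $h$. We pass a monotonicity property through the three optimizations in turn, using the lattice argument of Topkis [22].

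*(a) $\Psi_{\rho'}-\Psi_\rho$ is non-decreasing.* Since $B_{\rho'}\ge B_\rho$, the root of (12) for $\rho'$ is no larger than that for $\rho$. The function $\chi(v_\gamma)$ decreases in $\gamma$, so $\Psi'_{\rho'}\ge\Psi'_\rho$ on $(0,1]$. The difference is non-negative and vanishes at $0$.

*(b) $A_{\rho'}-A_\rho$ is non-increasing.* Let $g_1<g_2$. Let $\tau_1$ attain $A_\rho(g_1)$ and let $\tau_2$ attain $A_{\rho'}(g_2)$. Insert $\max(\tau_1,\tau_2)$ in $A_{\rho'}(g_1)$ and $\min(\tau_1,\tau_2)$ in $A_\rho(g_2)$. This gives

$$
A_{\rho'}(g_1)+A_\rho(g_2)\ge A_\rho(g_1)+A_{\rho'}(g_2).
$$

If $\tau_2\le\tau_1$, the logarithms cancel and (a) applies. If $\tau_2>\tau_1$, the $\Psi$ terms cancel, and we use

$$
(1+g_1\tau_2)(1+g_2\tau_1)\le(1+g_1\tau_1)(1+g_2\tau_2).
$$

*(c) $\Phi_{\rho'}-\Phi_\rho$ is non-increasing.* Let $h_1<h_2$. Take any trial values $g_1$ for $\Phi_{\rho'}(h_1)$ and $g_2$ for $\Phi_\rho(h_2)$. Insert $\max(g_1,g_2)$ in $\Phi_{\rho'}(h_2)$ and $\min(g_1,g_2)$ in $\Phi_\rho(h_1)$. The sum of the two trial values does not increase. This follows from (b) if $g_2\ge g_1$, and from the concavity of $i$ otherwise. Hence

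$$
\Phi_{\rho'}(h_2)+\Phi_\rho(h_1)\le\Phi_{\rho'}(h_1)+\Phi_\rho(h_2).
$$

Taking right derivatives gives $q_{\rho'}\ge q_\rho$.

For strictness, let $\rho\neq\rho_*$. Strict Jensen gives $L_\rho<L_{\rho_*}$ on $(0,\infty)$, and hence $\Psi_\rho<\Psi_{\rho_*}$ on $(0,1]$. As $\tau\to0$, the root of (12) diverges, so $\Psi_\rho(\tau)/\tau\ge L_\rho(\gamma\tau)/\tau\to\infty$. The maximizer defining $A_\rho(g)$ is therefore positive, and $A_\rho(g)<A_{\rho_*}(g)$ for every finite $g$.

Since $A_\rho\ge0$ and $A_\rho(\infty)=0$, both informations are at most $S_0$. If $\Phi_{\rho_*}(0)<S_0$, its infimum in (11) is attained at a finite $g$, and the strict inequality follows. ∎

### 4.2. Spherical and binary weights

For spherical weights, put $\tau_h=1/(1+h)$. Taking $\tau=\tau_h$ shows that (14) is at least $\frac12\log(1+h)+L_\rho(\gamma\tau_h)$. Equality holds when $g$ is the value of $\Gamma(\tau_h)$ for the marked channel, since $\tau_h$ is then a maximizer. Hence

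$$
\Phi_\rho(h)=\tfrac12\log(1+h)+\Psi_\rho(\tau_h),\qquad q_\rho(0)=B_\rho(\gamma)=\alpha\chi(v_\gamma),\tag{15}
$$

where $\gamma$ solves (12) with $\tau=1$. By strict Jensen applied to $B_\rho$, the flat spectrum is the unique maximizer of this overlap.

No external field is needed in this case. Write a standard Gaussian teacher as $Rw$, with $R>0$ independent of the spherical $w$. The labels are unchanged, and the overlap at $h=0$ is multiplied by $(\mathbb ER)^2\to1$. The mutual information changes by $o(N)$: the observation $Y_h$ carries at most $\frac12\log(1+hN\operatorname{Var}R)=O(1)$ about $R$, and its SNR for $w$ becomes $hR^2$.

For the Gaussian teacher, the Brascamp–Lieb inequality [23] bounds the posterior covariance by the identity. By (3), the second derivative of the normalized information is then bounded by $\frac12$ in absolute value. The first derivatives therefore converge at $h=0$, and $q_N(0)\to q_\rho(0)$.

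For binary weights, the posterior entropy per weight tends to $\log2-\Phi_\rho(0)$. By Theorem 1, whenever some spectrum makes this entropy vanish, the flat spectrum does so at the same $\alpha$. The flat threshold of perfect learning, evaluated numerically in [3] as $1.101$, is thus the smallest over all Haar ensembles.

### 4.3. Simplex patterns beyond the Haar ensembles

For binary weights, the identity matrix identifies the teacher at $\alpha=1$. Spherical weights have no preferred basis to exploit, so one might expect random WBE patterns to be optimal for them among all matrices. This is not so. Write $q_*(\alpha)$ for the overlap (15) at $\rho=\rho_*$.

**Theorem 2.** *There are constants $\alpha_0>1$ and $C$ with the following property. For every $1<\alpha<\alpha_0$, there are deterministic pattern matrices with $p/N\to\alpha$ and $X^{\rm T}X=\alpha I$ such that, for spherical weights,*

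$$
\liminf_{N\to\infty}q_N(0)\ge q_*(\alpha)+\kappa(\alpha-1)^3-C(\alpha-1)^4>q_*(\alpha),
$$

*where*

$$
\kappa=\frac{2\,(1920-1728\pi+480\pi^2-36\pi^3+2\pi^4-\pi^5)}{3\pi^3(\pi-2)^4}\approx0.0166 .
$$

*Proof.* Put $\varepsilon=1-1/\alpha$, $\eta=1-\theta$, $b=\theta/\eta$ and $d=2\theta-1$. We expand both overlaps to third order in $\varepsilon$.

*Step 1: random WBE patterns.* Insert $\gamma=\Gamma(v)=\chi(1+T)/(1-\chi)$ in (15). This gives

$$
q_*=\frac\chi{1-\varepsilon},\qquad T(1-\chi)=\varepsilon(T+\chi).\tag{16}
$$

The Taylor series of $j(t)=\theta e^{-t^2}/[1-\operatorname{erf}^2(t/\sqrt2)]$, averaged as in (6), yields

$$
\chi/\theta=1-\eta T+a_2T^2+a_3T^3+O(T^4),
$$

$$
a_2=\tfrac32-4\theta+3\theta^2=\eta^2+\tfrac12d^2,\qquad a_3=-\tfrac52+\tfrac{41}3\theta-25\theta^2+15\theta^3 .
$$

By the implicit function theorem, $T$ and $q_*$ are smooth in $\varepsilon$ up to $0$. Matching powers in (16) gives

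$$
T=b\varepsilon+b\varepsilon^2+\eta^{-1}(b-\theta^2-2\theta^2b+a_2b^3)\varepsilon^3+O(\varepsilon^4).
$$

Therefore

$$
q_*/\theta=1+\eta\varepsilon+(\eta^2+\tfrac12b^2d^2)\varepsilon^2+H_3\varepsilon^3+O(\varepsilon^4),\tag{17}
$$

$$
H_3=\eta^2-b+2\theta^2b+3a_2b^2+(a_3-a_2)b^3 .
$$

*Step 2: one simplex.* Let the columns of the $k\times(k-1)$ matrix $S_k$ be an orthonormal basis of $\mathbf 1^\perp\subset\mathbb R^k$. Its rows are the vertices of a regular simplex, and its pattern ratio corresponds to $\varepsilon=1/k$.

By section 4.2, we may take the teacher to be Gaussian. Then $z=S_kw$ is a standard Gaussian vector in $\mathbf 1^\perp$. Its coordinates have variance $1-\varepsilon$ and correlation $r=-1/(k-1)$.

Let $\bar y$ be the mean of the $k$ labels, and put $s=k\bar y^2$. Consider the estimate $\hat z=\varphi(s)(y-\bar y\mathbf 1)$. It satisfies

$$
z\cdot\hat z=\varphi(s)\sum_\mu|z_\mu|,\qquad |\hat z|^2=k\varphi(s)^2(1-\varepsilon s).
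$$

By Cauchy–Schwarz, $\mathbb E|\mathbb E[z\mid y]|^2\ge(\mathbb E\,z\cdot\hat z)^2/\mathbb E|\hat z|^2$. Put

$$
m_l=\mathbb Es^l,\qquad \omega_l=m_l-\varepsilon m_{l+1},\qquad \tilde m=\mathbb E[|z_1|s]/\mathbb E|z_1| .
$$

Optimizing over affine $\varphi$ bounds the overlap per weight, $q^{(k)}$, from below:

$$
\frac{q^{(k)}}\theta\ge\frac1{\omega_0}+\frac{(\tilde m-\omega_1/\omega_0)^2}{\omega_2-\omega_1^2/\omega_0}.\tag{18}
$$

*Step 3: moments.* The correlation $M_{2l}=\mathbb E[y_1\cdots y_{2l}]$ is a smooth function of $r$ near $0$. For $r\ge0$ it equals $\mathbb E\operatorname{erf}^{2l}(\sqrt{T'/2}\,\zeta)$, where $T'=r/(1-r)$. This determines its Taylor series. In our case $T'=-\varepsilon$, so

$$
M_2=\theta\arcsin r,\qquad M_4=\theta^2(3\varepsilon^2+10\varepsilon^3)+O(\varepsilon^4),\qquad M_6=-15\theta^3\varepsilon^3+O(\varepsilon^4).
$$

Counting coincident indices in the powers of $\sum_\mu y_\mu$ gives

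$$
\begin{aligned}
m_1&=1+(k-1)M_2=\eta-\tfrac16\theta\varepsilon^2+O(\varepsilon^3),\\
m_2&=\varepsilon^2\big[k(k-1)(k-2)(k-3)M_4+k(k-1)(6k-8)M_2+3k^2-2k\big]\\
&=3\eta^2-2d^2\varepsilon+O(\varepsilon^2),\\
m_3&=k^3M_6+15k^2M_4+45kM_2+15+O(\varepsilon)=15\eta^3+O(\varepsilon).
\end{aligned}
$$

Gaussian integration by parts gives

$$
\mathbb E[z_1y_2]=r\,\mathbb E|z_1|,\qquad \mathbb E[|z_1|y_2y_3]=(1+2r)\,\theta\arcsin\Big(\frac r{1+r}\Big)\,\mathbb E|z_1| .
$$

Hence

$$
\tilde m=\varepsilon\Big[k-2-\theta(k-2)(k-3)\arcsin\frac1{k-2}\Big]=\eta+(3\theta-2)\varepsilon-\tfrac16\theta\varepsilon^2+O(\varepsilon^3).
$$

The three ingredients of (18) are therefore

$$
\begin{aligned}
1/\omega_0&=1+\eta\varepsilon+\eta^2\varepsilon^2+(\eta^3-\tfrac16\theta)\varepsilon^3+O(\varepsilon^4),\\
\tilde m-\omega_1/\omega_0&=\theta d\,\varepsilon+2(\eta^3-d^2)\varepsilon^2+O(\varepsilon^3),\\
\omega_2-\omega_1^2/\omega_0&=2\eta^2-(2d^2+10\eta^3)\varepsilon+O(\varepsilon^2).
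\end{aligned}
$$

Substituting them, we obtain

$$
q^{(k)}/\theta\ge1+\eta\varepsilon+(\eta^2+\tfrac12b^2d^2)\varepsilon^2+K_3\varepsilon^3-O(\varepsilon^4),\tag{19}
$$

$$
K_3=\eta^3-\frac\theta6+\frac{2\theta d(\eta^3-d^2)}{\eta^2}+\frac{\theta^2d^4}{2\eta^4}+\frac{5\theta^2d^2}{2\eta}.
$$

*Step 4: comparison.* The expansions (17) and (19) agree through second order. At third order,

$$
\begin{aligned}
\eta^4H_3&=1-7\theta+\tfrac{45}2\theta^2-46\theta^3+\tfrac{415}6\theta^4-\tfrac{227}3\theta^5+51\theta^6-15\theta^7,\\
\eta^4K_3&=1-\tfrac{43}6\theta+\tfrac{68}3\theta^2-\tfrac{95}2\theta^3+\tfrac{475}6\theta^4-\tfrac{281}3\theta^5+61\theta^6-15\theta^7 .
\end{aligned}
$$

Thus

$$
\theta(K_3-H_3)=\frac{\theta^2}{6\eta^4}\,(60\theta^5-108\theta^4+60\theta^3-9\theta^2+\theta-1)=\kappa .
$$

The polynomial $1920-1728x+480x^2-36x^3+2x^4-x^5$ is concave on $[3,3.2]$. Its values at the two ends are $3$ and $0.12288$. So it is positive at $x=\pi$, and $\kappa>0$.

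*Step 5: general $\alpha$.* Choose $k$ with $(k+1)/k\le\alpha\le k/(k-1)$. Let $X/\sqrt\alpha$ be block diagonal, with blocks $S_k$ and $S_{k+1}$ in the proportions that give the ratio $\alpha$. Cover the $O(1)$ remaining weights by identity blocks. Then $X^{\rm T}X=\alpha I$.

The blocks are independent for the Gaussian teacher. So both the pattern ratio and the overlap are linear in the fractions of weights assigned to the two block sizes. The interval containing $\alpha$ has length $O(k^{-2})$, and $q_*''$ is bounded near $1$. Linear interpolation of $q_*$ therefore costs $O(k^{-4})$. Since $1/k=\alpha-1+O((\alpha-1)^2)$, the theorem follows. ∎

When $\alpha=k/(k-1)$, one block size suffices, and the patterns form a WBE sequence with rows of equal length. The spectrum alone thus does not determine the learning curve, even among WBE sequences.

The gain requires a nonlinear estimate. The first term of (18) corresponds to the best linear estimate. It gives an overlap that falls short of the linear optimum $\theta/(1-\eta\varepsilon)$ of [8] by $\theta^2\varepsilon^3/6$ to leading order. The second term reverses the comparison.

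## 5. Summary

Among pattern matrices with Haar singular vectors, both the mutual information and the overlap increase as the spectrum becomes flatter. This proves the conjecture of [3] for spherical, binary and all bounded factorized priors, at every pattern ratio. Outside that class, simplex patterns with the same spectrum give a strictly larger overlap for spherical weights when $\alpha$ is slightly above 1.

The proved gain is small, and we have not made $\alpha_0$ explicit. Two questions about arbitrary pattern matrices and spherical weights remain open. One is whether random WBE patterns maximize the mutual information for $\alpha>1$. The other is whether simplices attain the optimal overlap to third order in $\alpha-1$.
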